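\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\overline{N}}

\title{\bf On embedding well-separable graphs of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Say that a graph of order $n$ has a {\it separator of depth} $\ell$ if some vertex set cuts it into components of size $o(n)$, and only $o(n)$ vertices are at distance less than $\ell$ from this set. Let $H$ be a $k$-colorable graph with a separator of depth $\ell\ge 15$, bounded arrangeability and maximum degree $o(n/\log n)$. We prove that every graph of order $n$ and minimum degree $(1-1/m+\gamma)n$ contains $H$, where $m=k-1+\lceil k/(2\ell-28)\rceil$. No value of $m$ below $k-1+\lceil k/(2\ell+1)\rceil$ has this property. The result contains Csaba's theorem on well-separable graphs and the band-width theorems for bounded degree and for arrangeable graphs. For $k$-colorable graphs with an excluded minor it shows that the Bollob\'as--Koml\'os threshold $1-1/k$ stays valid up to maximum degree $n^{2/(k+O(1))}$, and in general no further.
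\end{abstract}

\section{Notation}

All graphs are finite and simple. The neighborhood of a vertex $x$ is $N(x)$, and $\NN(x)$ is its complement, so $x\in\NN(x)$. The number of neighbors of $x$ in a set $A$ is $\deg(x,A)$. The minimum degree, maximum degree and band-width of $G$ are $\delta(G)$, $\Delta(G)$ and $bw(G)$, and $H\subset G$ means that $G$ contains a copy of $H$. We put $[k]=\{1,\dots,k\}$, and write $x=y\pm z$ for $|x-y|\le z$. For a function $g$ on vertices, $g(A)$ is the sum of its values on $A$. Finally, $x\ll y$ means that $x>0$ is chosen small enough in terms of $y$.

\section{Introduction}

We study minimum degree conditions which force a sparse graph $H$ as a spanning subgraph. Call a graph $H$ of order $n$ {\it $\alpha$-separable} if one can delete at most $\alpha n$ vertices so that all remaining components have at most $\alpha n$ vertices. Our starting point is the following theorem.

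\begin{theorem}[Csaba 2008~\cite{Cs}]\label{csaba}
For all $k\ge2$, $\Delta$ and $\gamma>0$ there is an $\alpha>0$ such that, for large $n$, every graph of order $n$ and minimum degree at least $(1-\frac1{2(k-1)}+\gamma)n$ contains all $k$-colorable $\alpha$-separable graphs $H$ of order $n$ with $\Delta(H)\le\Delta$.
\end{theorem}

The best constant comes from the solution of a conjecture of Bollob\'as and Koml\'os.

\begin{theorem}[B\"ottcher--Schacht--Taraz 2009~\cite{BST}]\label{bst}
For all $k$, $\Delta$ and $\gamma>0$ there is a $\beta>0$ such that, for large $n$, every graph of order $n$ and minimum degree at least $(1-\frac1k+\gamma)n$ contains all $k$-colorable graphs $H$ of order $n$ with $\Delta(H)\le\Delta$ and $bw(H)\le\beta n$.
\end{theorem}

For bounded degree graphs, small separators and small band-width are equivalent~\cite{BPTW}. It therefore remains to understand graphs with large degrees. The usual substitute for a degree bound is a notion of Chen and Schelp~\cite{CS}.

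\begin{definition}
A graph is $a$-arrangeable if its vertices can be ordered so that, for every $x$, the later neighbors of $x$ have altogether at most $a$ neighbors which are not later than $x$.
\end{definition}

Graphs of bounded degree have bounded arrangeability, and $K_h$-minor-free graphs are $h^8$-arrangeable~\cite{RT}.

\begin{theorem}[B\"ottcher--Taraz--W\"urfl 2016~\cite{BTW}]\label{btw}
Theorem~\ref{bst} holds for $a$-arrangeable graphs $H$ with $\Delta(H)\le\sqrt n/\log n$, where $\beta$ now depends on $k$, $a$ and $\gamma$.
\end{theorem}

Lee~\cite{L} proved an almost spanning version for degenerate graphs of small band-width. For large degrees, however, small band-width is much more restrictive than separability. For every $\theta>0$ there are trees of maximum degree at most $n^\theta$ and bounded depth, and these have linear band-width. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSSt} showed that minimum degree $(1/2+\gamma)n$ nevertheless forces all spanning trees of maximum degree $o(n/\log n)$. Csaba and V\'as\'arhelyi~\cite{CV} embedded a particular class of separable bipartite graphs of bounded degree and large band-width.

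We show that the minimum degree needed in general depends on the depth of the separator.

\begin{definition}
A graph $H$ of order $n$ is $(\ell,\alpha)$-separable if there is a set $S\subset V(H)$ such that every component of $H-S$ has at most $\alpha n$ vertices, and at most $\alpha n$ vertices are at distance less than $\ell$ from $S$.
\end{definition}

The case $\ell=1$ is $\alpha$-separability. Our main result is as follows.

\begin{theorem}\label{main}
Let $m\ge k\ge2$ and $\ell\ge3$ be integers satisfying at least one of
\[
{\rm (a)}\ \ \ell\ge\frac{k}{2(m-k+1)}+14,\qquad
{\rm (b)}\ \ \ell\ge\binom{k+1}2,\qquad
{\rm (c)}\ \ m\ge 2k-1 .
\]
For every $\gamma>0$ and positive integer $a$ there are $\alpha>0$ and $n_0$ with the following property. Let $H$ be a $k$-colorable, $a$-arrangeable, $(\ell,\alpha)$-separable graph of order $n\ge n_0$ with $\Delta(H)\le\alpha n/\log n$. If $G$ has order $n$ and $\delta(G)\ge(1-\frac1m+\gamma)n$, then $H\subset G$.
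\end{theorem}

Already the case $m=k$ implies Theorems~\ref{csaba}, \ref{bst} and~\ref{btw}; see Section~\ref{appl}. The order $n/\log n$ cannot be increased, for the same reason as in~\cite{KSSt}: a dense random graph has no spanning forest of $c\log n$ stars when $c$ is small. Condition (a) is also best possible, apart from the additive constant.

\begin{theorem}\label{lower}
Let $m\ge k\ge2$ and $\ell\ge2$ be integers with $4\lceil\ell/2\rceil(m-k)<m$; this holds whenever $(2\ell+1)(m-k)<k$. For every $\alpha>0$ and large $n$ there is a $k$-colorable, $2k$-arrangeable, $(\ell,\alpha)$-separable graph of order $n$, tree-width less than $2k$ and maximum degree $O(n^{1/\ell})$ which is not contained in the balanced complete $m$-partite graph of order $n$.
\end{theorem}

In Section~\ref{appl} we prove that graphs with an excluded minor and maximum degree $o(n^{1/(\ell-1)})$ are $(\ell,o(1))$-separable. The two theorems then give the following.

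\begin{corollary}\label{cor}
Let $k\ge2$, $h>2k$ and $\theta>0$. Let $1-1/m^*$ be the infimum of those $\delta$ for which, when $n$ is large, every graph of order $n$ and minimum degree at least $\delta n$ contains all $k$-colorable $K_h$-minor-free graphs of order $n$ and maximum degree at most $n^\theta$. If $1/\ell<\theta<1/(\ell-1)$ for an integer $\ell\ge15$, then
\[
k-1+\left\lceil\frac{k}{2\ell+1}\right\rceil\ \le\ m^*\ \le\ k-1+\left\lceil\frac{k}{2\ell-28}\right\rceil .
\]
Moreover, $m^*=k$ if $\theta<\frac2{k+27}$, while $m^*\ge k+1$ if $k\ge6$ and $\theta>\frac2{k-3}$. For all $\theta<1/2$ we have $m^*\le2k-1$.
\end{corollary}

So the threshold rises in steps as the degrees grow. For $s\ge1$ it is exactly $1-\frac1{k+s}$ whenever $\frac k{2s+2}+14\le\ell<\frac k{2s}-\frac12$.

Condition (b) is better than (a) for small $k$. It shows that minimum degree $(1/2+\gamma)n$ forces all bipartite graphs with a fixed excluded minor and maximum degree $o(\sqrt n)$, and that $(3/4+\gamma)n$ forces all planar graphs of maximum degree $o(n^{1/9})$. We do not determine the best additive constant in (a). For $\ell=2$, which corresponds to $1/2\le\theta<1$, we have only a lower bound.

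The next section collects the tools. Theorem~\ref{main} is proved in Section~\ref{pf}, Theorem~\ref{lower} in Section~\ref{sharp}, and Corollary~\ref{cor} in Section~\ref{appl}.

\section{Tools for the proof}

It is convenient to give all regular pairs the same density $\eta>0$.

\begin{definition}
A pair $(A,A')$ of disjoint vertex sets is $\eps$-uniform if, for all $X\subset A$ and $X'\subset A'$, the number of edges between $X$ and $X'$ is $\eta|X||X'|\pm\eps^2|A||A'|$.
\end{definition}

Applying this to the vertices of too large, and of too small, degree gives the following.

\begin{fact}\label{typ}
If $(A,A')$ is $\eps$-uniform and $X\subset A'$, then all but at most $2\eps|A|$ vertices $u\in A$ satisfy $\deg(u,X)=\eta|X|\pm\eps|A'|$.
\end{fact}

\begin{lemma}[Regularity Lemma]\label{reg}
For all $\eps\ll\eta<1$ and $p$ there is a $T$ such that the following holds for large $n$. Let $G$ have order $n$ and $\delta(G)\ge\delta n$, and let $\mathcal P$ be a partition of $V(G)$ into at most $p$ parts. Then there are
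\begin{itemize}
\item disjoint clusters $V_1,\dots,V_t$ of equal size, $1/\eps\le t\le T$, each inside a part of $\mathcal P$, which cover all but at most $\eps n$ vertices,
\item a reduced graph $R$ on $[t]$ with $\delta(R)\ge(\delta-2\eta)t$, and
\item a subgraph of $G$ in which $(V_i,V_j)$ is $\eps$-uniform for every $ij\in E(R)$.
\end{itemize}
\end{lemma}

To obtain this form, apply the degree form of Szemer\'edi's lemma (see~\cite{KS}) with regularity parameter $\eps^2/3$, density parameter $\eta$ and initial partition $\mathcal P$. In each pair of density $d\ge\eta$ keep every edge with probability $\eta/d$, and use Chernoff's bound.

We also need a criterion for independent transversals and a concentration inequality.

\begin{theorem}[Haxell~\cite{H1,H2}]\label{hax}
Let the vertices of a graph be divided into $k$ classes, and suppose that no independent set meets every class. Then there are $i\ge1$ classes whose union contains a set $Z$, $|Z|\le2i-2$, such that every vertex of this union has a neighbor in $Z$.
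\end{theorem}

\begin{theorem}[McDiarmid~\cite{M}]\label{mcd}
Let $Z$ be a function of independent random variables, and suppose that changing the $i$th variable changes $Z$ by at most $c_i$. Then $\Pr(Z\le{\rm E}Z-\lambda)\le\exp(-2\lambda^2/\sum c_i^2)$ for all $\lambda>0$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{pf}

The proof has three stages.
\begin{itemize}
\item[(1)] We show that from any $k$-clique of the reduced graph one can reach, in $\ell$ steps, enough cliques to load all clusters evenly. This is where (a), (b) and (c) are used.
\item[(2)] We assign the separator to one clique, and each component to a random walk starting there. Assigning components at random and adjusting them near the separator is the plan of~\cite{Cs}.
\item[(3)] We embed most of $H$ greedily and finish with a matching. Buffer vertices, candidate sets and the control of their pairwise intersections come from the proofs of the Blow-up Lemma~\cite{KSS1,KSS2}; for arrangeable graphs see~\cite{BKTW}. These lemmas do not allow degrees as large as ours, so we give the argument in full.
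\end{itemize}

\subsection{Walks of cliques}

In this subsection $R$ is a graph, and $\mu$ is a probability measure on $V(R)$ such that
\begin{equation}\label{mu}
\mu(\NN(x))<1/m\quad\mbox{for every }x\in V(R).
\end{equation}
In particular, any $m$ vertices have a common neighbor.

A {\it position} is an ordered $k$-clique $c=(c_1,\dots,c_k)$; we imagine that token $i$ stands on $c_i$. One may {\it step} from $c$ to a position $c'$ if $c_ic'_j\in E(R)$ for all $i\ne j$. This relation is symmetric. Standing still is a step, and so is moving one token to a common neighbor of the others. A {\it walk} of length $\ell$ is a sequence of positions $c^0,\dots,c^\ell$ in which consecutive terms form steps. Our aim is the next lemma.

\begin{lemma}\label{walk}
Assume (a), (b) or (c), and let $r$ be a position.
\begin{itemize}
\item[(W1)] For every position $b$ there is a walk of length $\ell$ from $r$ to a rearrangement of $b$, such that token $k$ ends on $b_k$ and no other token moves in the last step.
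\item[(W2)] For all $w_1,\dots,w_k\ge0$ there is a probability distribution on the walks of length $\ell$ from $r$ such that $\sum_iw_i\Pr(c_i^\ell=x)=\mu(x)\sum_iw_i$ for all $x\in V(R)$.
\end{itemize}
\end{lemma}

In cases (b) and (c) every position can be reached.

\begin{lemma}\label{labelled}
Any two positions $r,b$ are joined by a walk of length $\binom{k+1}2$ whose last step moves no token other than $k$. If $m\ge2k-1$, they are joined by a walk of length two.
\end{lemma}

\begin{proof}
Perform rounds $j=1,\dots,k$. In round $j$ move the tokens $i>j$, one at a time, to a common neighbor of $b_j$ and the other $k-1$ tokens, and then move token $j$ to $b_j$. This proves the first statement.

For the second, put $\nu=m\mu$ and $X_i=\NN(r_i)\cup\NN(b_i)$, so that $\nu(X_i)<2$. Let $U$ be the set of vertices lying in no $X_j$, and $P_i$ the set of those lying in $X_i$ only. It suffices to find a position $c$ with $c_i\in U\cup P_i$ for all $i$. Take a maximal clique $A$ of $R[U]$, and let $X=\bigcup_{x\in A}\NN(x)$. Then $U\subset X$, so $\nu(U)\le\nu(X)\le|A|$.

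Form an auxiliary graph whose $i$th class consists of $P_i\setminus X$ and a copy of $A$. Join any two copies of the same vertex of $A$, and any two vertices of $\bigcup P_i\setminus X$ which are non-adjacent in $R$. An independent set meeting all classes gives the required position. If there is none, Theorem~\ref{hax} gives a set $I$ of classes and a set $Z$. This $Z$ contains at least two copies of each vertex of $A$, and its other vertices dominate $\bigcup_{i\in I}P_i\setminus X$. Hence
\[
\sum_{i\in I}\nu(P_i)-(|A|-\nu(U))\le2|I|-2-2|A|.
\]
Since $\nu(U)\le|A|$ and $\nu(P_i)\le2$, we get $2\nu(U)+\sum_{i=1}^k\nu(P_i)\le2k-2$. But then
$2m\le2\nu(U)+\sum\nu(P_i)+\sum\nu(X_i)<4k-2$, a contradiction.
\end{proof}

Case (a) rests on two facts. The first is that, if the order of the tokens is ignored, the number of steps needed does not depend on $k$.

\begin{lemma}\label{seven}
For any positions $r,b$ there is a walk of length seven from $r$ to a rearrangement of $b$.
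\end{lemma}

\begin{proof}
Let $g(x)=|\{i:x\in\NN(r_i)\}|$ and $g'(x)=|\{i:x\in\NN(b_i)\}|$. By~(\ref{mu}), both functions have $\mu$-average less than $1$.

{\it Claim 1. If $c$ is a $(k-1)$-clique with $g(c)<k$, then two steps lead from $r$ to a position containing $c$.}

Some $r_i$ is adjacent to all of $c$. Adding it gives a $k$-clique $c^+$ with $g(c^+)\le k$. Take disjoint copies of $r$ and $c^+$, and join $r_j$ to $x\in c^+$ if $x\in\NN(r_j)$. This bipartite graph has $2k$ vertices and at most $k$ edges, so at least $k$ of its components are trees. Choose a vertex of degree at most one from each of $k$ such components. The chosen vertices form a $k$-clique $A$ of $R$. Each of them lies in $\NN(r_j)$ for at most one $j$. Different vertices of $A$ give different indices $j$, because $r_j$ lies in the component of the vertex. Hence some ordering of $A$ is one step from $r$. By symmetry, it is also one step from some ordering of $c^+$.

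{\it Claim 2. There are $(k-1)$-cliques $c,c'$ with at least $k-2$ common vertices such that $g(c)<k$ and $g'(c')<k$.}

For $\lambda\in[0,1]$ let $f=\lambda g+(1-\lambda)g'$. For $j\in[k-1]$ let $q_j$ be the least number with $\mu(f\le q_j)\ge j/k$. Each $q_j$ is continuous in $\lambda$, and
\begin{equation}\label{quant}
q_1+\dots+q_{k-1}\le k\,{\rm E}_\mu f<k .
\end{equation}
By~(\ref{mu}), any $j$ vertices have a common neighbor $x$ with $f(x)\le q_j$. Call an ordered clique $(c_1,\dots,c_j)$ {\it $\lambda$-low} if $f(c_i)\le q_i$ for all $i$. Such cliques exist for all $j<k$.

Any two $\lambda$-low $j$-cliques are connected by a sequence of $\lambda$-low $j$-cliques in which one coordinate changes at a time. This follows by the induction used for recoloring degenerate graphs~\cite{CHJ}. Take such a sequence for the first $j-1$ coordinates. Each change involves $j$ vertices, the $j-1$ present ones and the new one. Before making it, move the last coordinate to a common neighbor of these with $f\le q_j$. At the end, move the last coordinate to its target.

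Suppose that Claim 2 fails. By~(\ref{quant}), every $\lambda$-low $(k-1)$-clique $c$ then satisfies exactly one of $g(c)<k$ and $g'(c)<k$. By connectivity, which one holds depends only on $\lambda$. This splits $[0,1]$ into two sets, one containing $1$ and the other $0$. Both are closed, since there are finitely many cliques and each is $\lambda$-low for a closed set of $\lambda$. This is impossible.

Now apply Claim 1 to $r,c$ and to $b,c'$. The two $k$-cliques obtained share at least $k-2$ vertices. Keeping $k-2$ tokens on these, we pass from the first clique to the second in three steps, as in the last two rounds in Lemma~\ref{labelled}. In total we use $2+3+2$ steps.
\end{proof}

The second fact is that moving about half of the tokens suffices to do as well as a random arrangement.

\begin{lemma}\label{perm}
Let $k\ge2$ tokens with real weights $w_i$ stand on $k$ places with real values $f_i$. The score of an arrangement is the sum, over the tokens, of the weight times the value of the place. By at most two transpositions, followed by at most one cycle of length at most $\lceil k/2\rceil$, one can reach a score of at least $\frac1k\sum w_i\sum f_i$.
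\end{lemma}

\begin{proof}
The statement is trivial if $w$ or $f$ is constant, and it is invariant under increasing affine maps. So let both $w$ and $f$ have minimum $0$ and maximum $1$. With two transpositions, put a token of weight $1$ on a place of value $1$ and a token of weight $0$ on a place of value $0$. If $k=2$ we are done.

From now on we consider only the other $p=k-2$ places, and $w_i$ is the weight standing on place $i$. Let $\bar w$ and $\bar f$ be the averages over these places. Replacing $(w,f)$ by $(1-w,1-f)$ if necessary, assume that $\bar w\le1/2$. Then
\[
1+p\bar w\bar f-\frac{(1+p\bar w)(1+p\bar f)}{p+2}
=\frac{1+p\,[(1-\bar w)(1-\bar f)+\bar w\bar f]}{p+2}\ge\frac{1+p\bar w}{p+2}\ge\bar w .
\]
It is therefore enough to reach the score $p\bar w\bar f-\bar w$ on the $p$ places.

Let $I=\{i:w_i<\bar w\}$, $J=\{j:w_j>\bar w\}$, $e_i=|w_i-\bar w|$ and $\sigma=\sum_Ie_i=\sum_Je_j$. We may assume that $\sigma>0$. For $i\in I$ and $j\in J$ put
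\[
x_{ij}=\frac{e_ie_j}{\sigma(e_i+e_j)} .
\]
As $x_{ij}\le\min(e_i,e_j)/\sigma$, this is a fractional matching. As $x_{ij}\le(e_i+e_j)/(4\sigma)$, its size is at most $p/4$. Exchanging the tokens on $i$ and $j$ gains $(e_i+e_j)(f_i-f_j)$, and
\[
\sum_{i,j}x_{ij}(e_i+e_j)(f_i-f_j)=\sum_Ie_if_i-\sum_Je_jf_j=p\bar w\bar f-\sum_i w_if_i .
\]
By the integrality of network flows, there is a matching $i_1j_1,\dots,i_qj_q$ with $q\le\lceil p/4\rceil$ whose exchanges lead to a score of at least $p\bar w\bar f$.

If $q\ge1$, number the pairs so that $f_{j_1}\ge\dots\ge f_{j_q}$. Instead of the exchanges, move the token on $j_u$ to $i_u$ and the token on $i_u$ to $j_{u-1}$, where $j_0=j_q$. This is a single cycle of length $2q\le\lceil k/2\rceil$. Only the token from $i_1$ can end on a smaller value than it would after the exchanges, and it loses at most $w_{i_1}\le\bar w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{walk}]
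Let $s=m-k+1$. Every position extends to a clique with $s$ further, spare vertices. Inside this clique any number of tokens may move to distinct unoccupied vertices in one step. Hence $L$ tokens can be permuted along a given cycle in $\lceil L/s\rceil+1$ steps, as follows. Cut the cycle into at most $s$ arcs with at most $\lceil L/s\rceil$ vertices each. Move the last token of each arc to a spare vertex. Advance the other tokens one after another, working in all arcs at once. Finally move each token on a spare vertex to the start of the next arc. In particular, a transposition takes at most three steps.

In case (a), (W1) follows from Lemma~\ref{seven} and one transposition, since $7+3<\ell$. In cases (b) and (c) it follows from Lemma~\ref{labelled}. Shorter walks are extended by standing still.

For (W2), by the separation theorem for convex sets it suffices to find, for each $f:V(R)\to\mathbb R$, a walk with
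\begin{equation}\label{dual}
\sum_iw_if(c^\ell_i)\ge{\rm E}_\mu f\cdot\sum_iw_i .
\end{equation}
Choose $b_1,\dots,b_k$ in turn, letting $b_i$ maximize $f$ among the common neighbors of $b_1,\dots,b_{i-1}$. Then $\mu(f>f(b_i))\le(i-1)/k$, and so $\frac1k\sum f(b_i)\ge{\rm E}_\mu f$. Thus some rearrangement of $b$ satisfies~(\ref{dual}), which settles cases (b) and (c). In case (a) we walk to a rearrangement of $b$ by Lemma~\ref{seven}, and then apply Lemma~\ref{perm}. This takes at most $7+6+\lceil k/(2s)\rceil+1\le\ell$ steps.
\end{proof}

\subsection{Decomposition of $G$}

We may assume that $\gamma<1/m$. Put $\delta=1-1/m+\gamma$ and $D=4a$, and choose
\[
\eps\ll\zeta\ll\xi\ll\beta'\ll\beta\ll\eta\ll\gamma,\ 1/a .
\]
Let $T$ be given by Lemma~\ref{reg} for $\eps$, $\eta$ and $p=2^k$. Then choose $1/n_0\ll\alpha\ll\eps_1\ll1/T$.

A vertex of the separator may have neighbors in all clusters, so it needs much better regularity than the other vertices. For this reason we apply Lemma~\ref{reg} twice. First apply it with $\eps_1$ and the trivial partition. Let $U_1,\dots,U_k$ be clusters forming a clique of the reduced graph, and let $A_i$ be the union of the clusters adjacent to $U_i$. Then $|A_i|\ge(\delta-3\eta)n$. Summing over clusters shows that $(U_i,A_i)$ is $\eps_1$-uniform.

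Next apply the lemma with $\eps$ to $G-\bigcup U_i$ and the partition generated by $A_1,\dots,A_k$. We obtain clusters $V_1,\dots,V_t$ of a common size $M$, where $t\le T$ and $tM\ge(1-2\eps)n$, and a reduced graph on $[t]$. Add to it a clique of $k$ {\it roots} $r_1,\dots,r_k$, and join $r_i$ to $j\in[t]$ if $V_j\subset A_i$. Call the resulting graph $R$, and put $V_{r_i}=U_i$. Let $G'$ consist of the second subgraph together with those edges of the first which meet $\bigcup U_i$. Since $\eps_1n\le M$, we have:
\begin{itemize}
\item[(G1)] For every edge $ij$ of $R$ the pair $(V_i,V_j)$ is $\eps$-uniform in $G'$. It is $\sqrt{\eps_1}$-uniform if $i$ or $j$ is a root.
\item[(G2)] $|\NN(x)\cap[t]|\le(1/m-\gamma/2)t$ for every $x\in V(R)$.
\end{itemize}

For $j\in[t]$ choose a random {\it reserve} $Q_j\subset V_j$ of size $\lfloor\beta M/3\rfloor$. For roots put $Q_{r_i}=V_{r_i}$. For $v\in V(G)$ let
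\[
J(v)=\{j\in[t]:\deg_G(v,Q_j)\ge\eta|Q_j|\}.
\]
By Chernoff's bound we may fix the reserves so that $j\in J(v)$ whenever $\deg_G(v,V_j)\ge2\eta M$. The minimum degree of $G$ then gives:
\begin{itemize}
\item[(G3)] $|[t]\setminus J(v)|\le(1/m-\gamma/2)t$ for every $v\in V(G)$.
\end{itemize}
Any $k$ of the sets in (G2) and (G3) leave at least $\gamma t$ elements of $[t]$ uncovered. Choosing vertices one at a time, we get:
\begin{itemize}
\item[(G4)] For all $j\in[t]$ and $v\in V(G)$, the set $N_R(j)\cap J(v)$ contains at least $(\gamma t)^{k-1}$ ordered $(k-1)$-cliques.
\end{itemize}

\subsection{Assigning the vertices of $H$}

Fix a proper $k$-coloring of $H$ and a set $S$ as in the definition of $(\ell,\alpha)$-separability. The {\it level} of a vertex is the minimum of $\ell$ and its distance from $S$. Let $n'\ge(1-\alpha)n$ be the number of vertices of level $\ell$.

In an $a$-arrangeable order each vertex has at most $a$ earlier neighbors. So at least $n/2$ vertices have degree at most $D$. After renaming the colors, there is a set $B^*$ of $\lceil n/(3k)\rceil$ vertices of color $k$, level $\ell$ and degree at most $D$.

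Each component of $H-S$ will receive a walk $c^0,\dots,c^\ell$ in $R$ with $c^0=r=(r_1,\dots,r_k)$. If $y$ lies in this component and has color $i$ and level $u$, we set $\phi(y)=c^u_i$. If $y\in S$ has color $i$, we set $\phi(y)=r_i$. Adjacent vertices have different colors, and their levels differ by at most one. Hence $\phi$ is a homomorphism from $H$ to $R$.

The walks are chosen independently. A component is {\it special} with probability $3k\beta$, and a special component is {\it marked} with probability $\beta'$. For a special component choose an {\it index} $j\in[t]$ uniformly, and then a {\it base} $b$ uniformly among the ordered $(k-1)$-cliques in $N_R(j)\cap[t]$. Give the component a walk provided by (W1) for the position $(b,j)$. Here (W1) applies because, by (G2), the uniform measure on $[t]$ satisfies~(\ref{mu}).

Let $B_j$ be the set of vertices of $B^*$ in special components of index $j$, and let $B=\bigcup B_j$ be the {\it buffer}. It is an independent set. By (W1), a vertex of $B_j$ is assigned to $j$, and all its neighbors are assigned to the base of its component.

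Let $\sigma_j$ be the expected number of vertices of level $\ell$ which lie in special components and are assigned to $j$. Then $\sum_{j\in[t]}\sigma_j=3k\beta n'$. By (G4), the position $(b,j)$ contains a given element of $[t]$ with probability at most $k\gamma^{1-k}/t$, so $\sigma_j\le n'/t$ for all $j$. Thus
\[
\mu(j)=\frac{n'/t-\sigma_j}{(1-3k\beta)n'}\quad(j\in[t]),\qquad\mu(r_i)=0
\]
is a probability measure. It satisfies~(\ref{mu}) by (G2), as $\beta\ll\gamma$. A component which is not special receives a random walk from (W2) for this measure, where $w_i$ is the number of its vertices of color $i$ and level $\ell$. Now the expected number of vertices of level $\ell$ assigned to $j\in[t]$ is exactly $n'/t$, and no such vertex is assigned to a root.

For $v\in V(G)$ let $B_j(v)$ be the set of vertices of $B_j$ in marked components whose base lies in $J(v)$. We claim that the walks can be fixed so that, for all $j\in[t]$ and $v\in V(G)$:
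\begin{itemize}
\item[(H1)] $|\phi^{-1}(j)|=(1\pm3\eps)M$, and at most $\alpha n$ vertices are assigned to roots.
\item[(H2)] $0.9\beta M\le|B_j|\le M$, and at most $2\beta'M$ vertices of $\phi^{-1}(j)$ lie in marked components.
\item[(H3)] $|B_j(v)|\ge\gamma^k\beta\beta'M/2$.
\end{itemize}
Indeed, the bounds concerning $j$ hold in expectation with at least $\eps M/4$ to spare; for (H3) we use (G4). Each of these quantities is a sum of independent contributions of the components, so its variance is at most $\alpha n^2$. There are at most $2^t$ different sets $J(v)$, so the number of quantities is bounded in terms of $T$. The claim follows from Chebyshev's inequality.

\subsection{Embedding $H-B$}

Take an $a$-arrangeable order of $H$ and move $B$ to its end. Let $N^-(y)$ and $N^+(y)$ be the sets of earlier and later neighbors of $y$ in the new order. Then $|N^-(y)|\le D$ for every $y$. For $z\notin B$, at most $a$ vertices of $N^+(z)$ preceded $z$ in the old order. So arrangeability gives:
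\begin{itemize}
\item[(H4)] As $y$ runs over $N^+(z)$, the set of neighbors of $y$ preceding $z$ takes at most $2^a+a$ values.
\end{itemize}

We embed the vertices $z$ of $H-B$ in this order, choosing images $\psi(z)\in V_{\phi(z)}$. At any moment, let $d(y)$ be the number of embedded vertices in $N^-(y)$. Let the {\it candidate set} $C(y)$ consist of the vertices of $V_{\phi(y)}$ which are adjacent in $G'$ to all their images. Note that $C(y)$ does not change once $y$ is embedded. We shall maintain, for all $y\in V(H)$,
\begin{equation}\label{single}
|C(y)\cap X|=\eta^{d(y)}|X|\pm d(y)\eps|V_{\phi(y)}|\qquad\mbox{for }X\in\{V_{\phi(y)},Q_{\phi(y)}\}.
\end{equation}

We also follow ordered pairs $(y,y')$ with $\phi(y)=\phi(y')\in[t]$, allowing $y=y'$. Such a pair is {\it spoiled} from the start if $N^-(y)\cap N^-(y')\ne\emptyset$. Otherwise it becomes spoiled, and stays so, as soon as the inequality
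\begin{equation}\label{pair}
|C(y)\cap C(y')|\le\bigl(\eta^{d(y)+d(y')}+(d(y)+d(y'))\eps\bigr)M
\end{equation}
fails.

For each $j\in[t]$ we use $t+1$ {\it test functions} $\omega$ on $\phi^{-1}(j)$: the constant $1$, and $y\mapsto\deg_H(y,B_i)$ for $i\in[t]$. They are zero outside $\phi^{-1}(j)$. Given $\omega$, put $\Omega=\omega(V(H))\le Dn$, and let the pair $(y,y')$ have weight $\omega(y)\omega(y')$. Every vertex $z$ satisfies
\begin{equation}\label{infl}
\omega(N(z))\le D\alpha n .
\end{equation}
For the constant function this is clear. For the others we use $\ell\ge3$. A path of length at most two starting in $B$ avoids $S$, so at most $\alpha n$ vertices of $B$ are within distance two of $z$, and each of them has degree at most $D$.

When it is the turn of $z$, call $u\in V_{\phi(z)}$ {\it admissible} if setting $\psi(z)=u$ preserves~(\ref{single}) and, for every test function, the newly spoiled pairs have total weight at most $\sqrt\eps\,\omega(N^+(z))\Omega$.

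\begin{lemma}\label{adm}
If~(\ref{single}) holds, all but at most $\zeta|V_{\phi(z)}|$ vertices of $V_{\phi(z)}$ are admissible.
\end{lemma}

\begin{proof}
Suppose first that $z\notin S$. Its neighbors are assigned to at most $3k$ vertices of $R$. Its component meets at most one $B_i$, so at most $6k$ test functions are non-zero on $N(z)$. By (H4) and Fact~\ref{typ}, condition~(\ref{single}) excludes a proportion of at most $12k(2^a+a)\eps$ of the vertices.

Fix a test function. An unspoiled pair can be affected only if exactly one of its members lies in $N^+(z)$. These pairs have total weight at most $2\omega(N^+(z))\Omega$. By Fact~\ref{typ}, each of them is spoiled by a proportion of at most $2\eps$ of the choices. By Markov's inequality, the test function excludes a proportion of at most $4\sqrt\eps$. The total is less than $\zeta$.

If $z\in S$, the numbers $3k$ and $6k$ become $t+k$ and $t(t+1)$. But now $\phi(z)$ is a root, so by (G1) the exceptional proportion in Fact~\ref{typ} is at most $2\sqrt{\eps_1}$. As $\eps_1\ll1/T\le\eps$, the conclusion is the same.
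\end{proof}

We shall use admissible vertices only. Then no large set is avoided by many candidate sets.

\begin{lemma}\label{quasi}
At any moment the following holds. Let $j\in[t]$ and $W\subset V_j$ with $|W|\ge\zeta M$, and let
\[
Y=\{y\in\phi^{-1}(j):|C(y)\cap W|\le\eta^D|W|/2\}.
\]
Then $\omega(Y)\le\zeta\Omega+\alpha^{1/3}n$ for every test function $\omega$ on $\phi^{-1}(j)$. In particular, $|Y|\le2\zeta M$.
\end{lemma}

\begin{proof}
We have $\sum_z\omega(N^+(z))\le D\Omega$. By~(\ref{infl}), the pairs spoiled from the start have weight at most $\sum_z\omega(N^+(z))^2\le D^3\alpha n^2$. Those spoiled later have weight at most $D\sqrt\eps\,\Omega^2$.

Consider the functions $f_y={\bf 1}_{C(y)}-\eta^{d(y)}$ on $V_j$. Always $\langle f_y,f_{y'}\rangle\le M$. For an unspoiled pair, (\ref{single}) and~(\ref{pair}) give $\langle f_y,f_{y'}\rangle\le4D\eps M$. So $F=\sum_{y\in Y}\omega(y)f_y$ satisfies
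\[
\|F\|^2\le(2D\sqrt\eps\,\Omega^2+D^3\alpha n^2)M .
\]
On the other hand, $\langle F,{\bf 1}_W\rangle\le-\omega(Y)\eta^D|W|/2$. The Cauchy--Schwarz inequality yields
\[
\omega(Y)^2\le4\eta^{-2D}\zeta^{-1}(2D\sqrt\eps\,\Omega^2+D^3\alpha n^2)\le\zeta^2\Omega^2+\alpha^{2/3}n^2 .
\]
The last statement follows by taking $\omega=1$ and using (H1).
\end{proof}

\noindent{\bf Embedding algorithm.} Let $z$ be the next vertex, and $j=\phi(z)$.
\begin{itemize}
\item If $z$ is not in a marked component and $C(z)\setminus Q_j$ contains an unused admissible vertex, take any such vertex as $\psi(z)$.
\item Otherwise choose $\psi(z)$ uniformly at random among the unused admissible vertices of $C(z)\cap Q_j$.
\end{itemize}

\begin{lemma}\label{reserve}
For $j\in[t]$, at most $3\beta'M$ vertices of $Q_j$ are ever used. The algorithm embeds all of $H-B$.
\end{lemma}

\begin{proof}
At a given moment let $W$ be the unused part of $V_j\setminus Q_j$. By (H1) and (H2),
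\[
|W|\ge M-|Q_j|-|\phi^{-1}(j)|+|B_j|\ge\beta M/2 .
\]
Suppose that a vertex $z$ outside the marked components has been placed in $Q_j$. Then no vertex of $C(z)\cap W$ was admissible for it, so $|C(z)\cap W|\le\zeta M\le\eta^D|W|/2$ by Lemma~\ref{adm}. By Lemma~\ref{quasi} there are at most $2\zeta M$ such vertices $z$. Together with (H2) this proves the first statement.

Consequently, for $j\in[t]$ the second rule always has at least $\eta^D|Q_j|-(D\eps+\zeta+3\beta')M>0$ choices. If $j$ is a root, it has at least $(\eta^D-D\eps-\zeta)|V_j|-\alpha n>0$ choices.
\end{proof}

\subsection{Finishing the proof}

Say that $x\in B$ and $v\in V(G)$ are {\it compatible} if $\psi(N_H(x))\subset N_G(v)$.

\begin{lemma}\label{compat}
With positive probability, for every $j\in[t]$ each vertex of $G$ is compatible with at least $\xi M$ vertices of $B_j$.
\end{lemma}

\begin{proof}
Fix $j$ and $v$. For $i\in J(v)$ let $W_i=N_G(v)\cap Q_i$, so that $|W_i|\ge\eta|Q_i|\ge\zeta M$. Every neighbor $y$ of a vertex of $B_j(v)$ lies in a marked component, and $i=\phi(y)$ belongs to $J(v)$. Call $y$ {\it poor} if $|C(y)\cap W_i|\le\eta^D|W_i|/2$ when its turn comes. Call $y$ {\it successful} if it is poor or $\psi(y)\in N_G(v)$.

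Put $p=\eta^{D+1}/4$. If $y$ is not poor, then by Lemmas~\ref{adm} and~\ref{reserve} at least
\[
\eta^{D+1}|Q_i|/2-(\zeta+3\beta')M\ge p|Q_i|
\]
of its possible images lie in $N_G(v)$. So, whatever the history, $y$ is successful with probability at least $p$. The indicators of success therefore stochastically dominate independent indicators of mean $p$.

Let $Z$ count the vertices of $B_j(v)$ all of whose neighbors are successful. It is an increasing function of the indicators. For independent indicators, (H3) gives ${\rm E}Z\ge p^D|B_j(v)|\ge3\xi M$. The indicator of $y$ changes $Z$ by at most $\deg(y,B_j)$, and $\sum_y\deg(y,B_j)^2\le\Delta(H)DM$. By Theorem~\ref{mcd},
\[
\Pr(Z<2\xi M)\le\exp\left(-\frac{2\xi^2M}{D\Delta(H)}\right)\le n^{-2},
\]
since $M\ge n/(2T)$ and $\Delta(H)\le\alpha n/\log n$.

Apply Lemma~\ref{quasi} to each $W_i$, with the test function $\deg(\cdot,B_j)$ on $\phi^{-1}(i)$. It shows that at most $\zeta DM+t\alpha^{1/3}n\le\xi M$ vertices of $B_j(v)$ have a poor neighbor. Thus at least $Z-\xi M$ vertices of $B_j$ are compatible with $v$. A union bound over the $tn$ pairs $(j,v)$ completes the proof.
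\end{proof}

Fix an embedding $\psi$ as in Lemma~\ref{compat}. Exactly $|B|$ vertices of $G$ are unused, and by (H1), $|B_j|\pm3\eps M$ of them lie in $V_j$. So we can divide the unused vertices into sets $L_1,\dots,L_t$ with $|L_j|=|B_j|$, where $L_j$ arises from the unused part of $V_j$ by adding or removing at most $3\eps M$ vertices.

Consider the compatibility graph between $B_j$ and $L_j$. Every $v\in L_j$ has degree at least $\xi M$ by Lemma~\ref{compat}. Every $x\in B_j$ is compatible with all of $C(x)$. By~(\ref{single}) and Lemma~\ref{reserve}, its degree is at least $\eta^D|Q_j|-(D\eps+3\beta'+3\eps)M\ge\xi M$.

If there is no perfect matching, Hall's theorem gives $X\subset B_j$ and $W\subset L_j$ with no edge between them and $|X|+|W|>|B_j|$. Both sets are non-empty, so the degree bounds force $|X|,|W|>\xi M$. This contradicts Lemma~\ref{quasi}, applied to $W\cap V_j$. Hence there is a perfect matching for every $j$, and these matchings extend $\psi$ to an embedding of $H$ into $G$. \hfill$\Box$

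\section{On the sharpness of Theorem~\ref{main}}\label{sharp}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $s=m-k$ and $j=\lfloor m/2\rfloor$. The hypothesis gives $m<4k/3$, so $1\le j\le k$. Take the complete $q$-ary tree of depth $\ell$. Replace each inner node $\tau$ by vertices $(\tau,i)$, $i\in[k]$, and each leaf $\tau$ by vertices $(\tau,i)$, $i\in[j]$. Join $(\tau,i)$ to $(\tau',i')$ if $i\ne i'$ and the nodes $\tau,\tau'$ are equal or adjacent. Choose $q$ as large as possible so that there are at most $n$ vertices, and add isolated vertices to get a graph $H$ of order $n$.

The leaves give $jq^\ell=(1-o(1))n$ vertices. The graph $H$ is $k$-colorable, has tree-width less than $2k$, and $\Delta(H)\le k(q+2)=O(n^{1/\ell})$. Listing the vertices node by node, in order of depth, shows that it is $2k$-arrangeable. The $k$ vertices of the root show that it is $(\ell,\alpha)$-separable for large $n$.

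Suppose that $H$ is embedded into the balanced complete $m$-partite graph of order $n$. Let $A$ be the set of the $j$ parts containing the first $j$ vertices of the root. Follow a path $\tau_0,\dots,\tau_\ell$ from the root to a leaf. Let $x_u$ count the $i\le j$ for which $(\tau_u,i)$ lies in a part outside $A$. Let $y_u$ count the $i>j$ for which $(\tau_u,i)$ lies in a part of $A$. Thus $x_0=y_0=0$.

For $u<\ell$ the vertices of $\tau_u$ leave $s$ parts vacant, and $x_u-y_u$ of these belong to $A$. The vertex $(\tau_{u+1},i)$ lies either in the part of $(\tau_u,i)$ or in a vacant part. Therefore
\[
x_{u+1}\le x_u+s-(x_u-y_u)=y_u+s,\qquad y_{u+1}\le y_u+(x_u-y_u)=x_u .
\]
Hence $x_1\le s$ and $x_{u+2}\le x_u+s$, so $x_\ell\le\lceil\ell/2\rceil s\le(m-1)/4$. Summing over the leaves, the parts outside $A$ receive at most $(\frac{m-1}{4j}+o(1))n$ vertices. These parts contain $\frac{m-j}mn+O(1)$ vertices, all of which must be used. Since $4j(m-j)\ge m^2-1>m(m-1)$, this is a contradiction.
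\end{proof}

\section{On graphs with small band-width or an excluded minor}\label{appl}

An $\alpha$-separable graph of maximum degree $\Delta$ is $(\ell,(\Delta+1)^{\ell-1}\alpha)$-separable. Also, a graph $H$ of large order $n$ with $bw(H)\le\alpha^2n/(6\ell)$ is $(\ell,\alpha)$-separable. To see this, cut a band-width order into intervals of length $\lfloor\alpha n\rfloor$, and let $S$ consist of the first $bw(H)$ vertices of each. There are at most $3/\alpha$ intervals, and each accounts for at most $2\ell\,bw(H)$ vertices at distance less than $\ell$ from $S$. Thus Theorem~\ref{main} with $m=k$ contains Theorems~\ref{csaba}, \ref{bst} and~\ref{btw}.

For excluded minors we need two known results. The first is the padded decomposition theorem, which goes back to Klein, Plotkin and Rao. The second bounds the weak coloring numbers.

\begin{theorem}[\cite{KPR,AGGNT}]\label{pad}
For all $h$, $\ell$ and $\eps>0$ there is an $L$ such that every $K_h$-minor-free graph has a random vertex partition with the following properties. Any two vertices of a part are at distance at most $L$ in the graph. For each vertex, the ball of radius $\ell$ around it lies in one part with probability at least $1-\eps$.
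\end{theorem}

\begin{theorem}[\cite{HOQRS}]\label{wcol}
For all $h$ and $L$ there is a $K$ such that every $K_h$-minor-free graph has a vertex order in which each vertex reaches at most $K$ vertices. Here $v$ reaches $u$ if $u$ is the earliest vertex of some $v$--$u$ path of length at most $L$.
\end{theorem}

\begin{lemma}\label{minor}
For all $h$, $\ell$ and $\alpha>0$ there is a $\rho>0$ such that the following holds. If $H$ is a $K_h$-minor-free graph of order $n$ in which every ball of radius $\ell-1$ has at most $\rho n$ vertices, then $H$ is $(\ell,\alpha)$-separable.
\end{lemma}

\begin{proof}
Take $L$ from Theorem~\ref{pad} with $\eps=\alpha/2$, then $K$ and an order of $H$ from Theorem~\ref{wcol}. Put $\rho=\alpha^2/(2K^2)$.

We first delete a bounded set to make all balls of radius $L$ small, an idea of Ne\v set\v ril and Ossona de Mendez~\cite{NO}. Let $Z$ be the set of vertices reached from more than $\alpha n/K$ vertices, so that $|Z|\le K^2/\alpha$. If $u$ and $v$ are joined in $H-Z$ by a path of length at most $L$, both reach the earliest vertex of this path. Hence every ball of radius $L$ in $H-Z$ has at most $K\cdot\alpha n/K=\alpha n$ vertices.

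By Theorem~\ref{pad}, $H-Z$ has a partition into parts of size at most $\alpha n$ such that, for all but at most $\alpha n/2$ vertices, the ball of radius $\ell$ in $H-Z$ lies in one part. Let $S$ consist of $Z$ and the ends of all edges joining different parts. Each component of $H-S$ lies in a part. A vertex at distance less than $\ell$ from $S$ is either at distance less than $\ell$ from $Z$, or is one of the exceptional vertices. So there are at most $|Z|\rho n+\alpha n/2\le\alpha n$ such vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\theta<1/(\ell-1)$, balls of radius $\ell-1$ have $o(n)$ vertices. By Lemma~\ref{minor} and~\cite{RT}, we then have $m^*\le m$ whenever $k,\ell,m$ are as in Theorem~\ref{main}. The upper bounds follow from (a) with $m=k-1+\lceil k/(2\ell-28)\rceil$, from (a) with $m=k$ and $\ell=\lceil k/2\rceil+14$, and from (c) with $\ell=3$.

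Graphs of tree-width less than $2k$ are $K_h$-minor-free. So if $\theta>1/\ell$, then $m^*\ge m$ whenever $k,\ell,m$ are as in Theorem~\ref{lower}. The lower bounds follow by taking $m=k-1+\lceil k/(2\ell+1)\rceil$, by taking $m=k$ with $\ell$ large, and by taking $m=k+1$ with $\ell=\lfloor k/2\rfloor-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGGNT} I. Abraham, C. Gavoille, A. Gupta, O. Neiman and K. Talwar (2019), Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs, SIAM Journal on Computing, {\bf 48}, 1120--1145.

\bibitem{BKTW} J. B\"ottcher, Y. Kohayakawa, A. Taraz and A. W\"urfl (2015), An extension of the blow-up lemma to arrangeable graphs, SIAM Journal on Discrete Mathematics, {\bf 29}, 962--1001.

\bibitem{BPTW} J. B\"ottcher, K. P. Pruessmann, A. Taraz and A. W\"urfl (2010), Bandwidth, expansion, treewidth, separators and universality for bounded-degree graphs, European Journal of Combinatorics, {\bf 31}, 1217--1227.

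\bibitem{BST} J. B\"ottcher, M. Schacht and A. Taraz (2009), Proof of the bandwidth conjecture of Bollob\'as and Koml\'os, Mathematische Annalen, {\bf 343}, 175--205.

\bibitem{BTW} J. B\"ottcher, A. Taraz and A. W\"urfl (2016), Spanning embeddings of arrangeable graphs with sublinear bandwidth, Random Structures and Algorithms, {\bf 48}, 270--289.

\bibitem{CHJ} L. Cereceda, J. van den Heuvel and M. Johnson (2008), Connectedness of the graph of vertex-colourings, Discrete Mathematics, {\bf 308}, 913--919.

\bibitem{CS} G. Chen and R. H. Schelp (1993), Graphs with linearly bounded Ramsey numbers, Journal of Combinatorial Theory, Series B, {\bf 57}, 138--149.

\bibitem{Cs} B. Csaba (2008), On embedding well-separable graphs, Discrete Mathematics, {\bf 308}, 4322--4331; arXiv:0707.2522.

\bibitem{CV} B. Csaba and B. V\'as\'arhelyi (2018), On the relation of separability, bandwidth and embedding, arXiv:1809.08496.

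\bibitem{H1} P. E. Haxell (1995), A condition for matchability in hypergraphs, Graphs and Combinatorics, {\bf 11}, 245--248.

\bibitem{H2} P. E. Haxell (2001), A note on vertex list colouring, Combinatorics, Probability and Computing, {\bf 10}, 345--347.

\bibitem{HOQRS} J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich and S. Siebertz (2017), On the generalised colouring numbers of graphs that exclude a fixed minor, European Journal of Combinatorics, {\bf 66}, 129--144.

\bibitem{KPR} P. Klein, S. A. Plotkin and S. Rao (1993), Excluded minors, network decomposition, and multicommodity flow, Proceedings of the 25th ACM Symposium on Theory of Computing, 682--690.

\bibitem{KSS1} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi (1997), Blow-up Lemma, Combinatorica, {\bf 17}, 109--123.

\bibitem{KSS2} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi (1998), An algorithmic version of the Blow-up Lemma, Random Structures and Algorithms, {\bf 12}, 297--312.

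\bibitem{KSSt} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi (2001), Spanning trees in dense graphs, Combinatorics, Probability and Computing, {\bf 10}, 397--416.

\bibitem{KS} J. Koml\'os and M. Simonovits (1996), Szemer\'edi's Regularity Lemma and its applications in graph theory, in: Combinatorics, Paul Erd\H{o}s is Eighty, Vol. 2, 295--352.

\bibitem{L} C. Lee (2015), Embedding degenerate graphs of small bandwidth, arXiv:1501.05350.

\bibitem{M} C. McDiarmid (1989), On the method of bounded differences, in: Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

\bibitem{NO} J. Ne\v set\v ril and P. Ossona de Mendez (2016), Structural sparsity, Russian Mathematical Surveys, {\bf 71}, 79--107.

\bibitem{RT} V. R\"odl and R. Thomas (1997), Arrangeability and clique subdivisions, in: The Mathematics of Paul Erd\H{o}s II, Springer, 236--239.

\end{thebibliography}
\end{document}
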